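\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\demo}{\noindent{\bf Proof\ }}
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
{\bf NASH MATRICES AND ARCS ON SURFACES:\\ A PROOF WITHOUT COHOMOLOGY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small
\noindent{\sc Abstract.}
Consider a normal surface singularity $(X,O)$, the intersection matrix $A$ of the exceptional curves $E_1,\dots,E_n$ of its minimal resolution, and the corresponding families of arcs $\Nb_1,\dots,\Nb_n$. Morales introduced numerical conditions $(NN_{(i,j)})$ which imply $\Nb_i\not\subset\Nb_j$. He showed that at least half of them always hold. He also showed that all of them hold exactly when $A$ is a Nash matrix, and that the Nash map is then bijective. We give a short proof of this theorem.
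\begin{itemize}
\item The functions that separate two families come from a count of lengths on one hyperplane section. No theorem on vanishing, base points or ampleness is used.
\item The linear algebra reduces to intersecting with one effective cycle.
\item The same cycle shows that $(NN_{(i,j)})$ means $m_{i,j}<m_{j,j}$, where $(m_{i,j})=-A^{-1}$. It also gives the criteria for trees, cycles and stars.
\end{itemize}}

\section{Introduction}

Throughout, $(X,O)$ is a normal complex surface singularity, with analytic local ring $(R,\mathfrak m)$ and minimal resolution $\pi:\tilde X\to X$. (For other ground fields see Remark 2.) We write $E=E_1+\dots+E_n$ for the reduced exceptional curve, $A=(a_{i,j})=(E_i\cdot E_j)$ for its intersection matrix, and $K$ for a canonical divisor of $\tilde X$. A \emph{cycle} is a rational combination of the $E_k$.

Let $\mathcal N_i$ be the set of arcs through $O$ whose lift meets $E_i$ transversally at a smooth point of $E$. The closures $\Nb_i$ are irreducible and cover the space of arcs through $O$ \cite{N,IK}. The Nash map sends each $\Nb_i$ that is an irreducible component to $E_i$. It is therefore bijective if $\Nb_i\not\subset\Nb_j$ for all $i\ne j$. We assume $n\ge2$, as otherwise there is nothing to prove.

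\begin{definition}[Morales \cite{M}]
For $i\neq j$, condition $(NN_{(i,j)})$ asks for a cycle $D=\sum x_kE_k$ with positive integer coefficients such that
$$x_i<x_j\qquad\text{and}\qquad -D\cdot E_k\ge 2K\cdot E_k\quad\text{for all }k.$$
Condition $(NN)$ asks that $(NN_{(i,j)})$ hold whenever $i\ne j$.
\end{definition}

The main theorem of \cite{M}, which is contained in Theorem 1 below, decides these conditions by Gauss elimination on $A$ and deduces non-inclusions between the $\Nb_i$.

The closest other work is that of Pl\'enat and Popescu-Pampu \cite{PP1,PP2}, who proved bijectivity under a hypothesis equivalent to $(NN)$. Later Fern\'andez de Bobadilla and Pe Pereira \cite{FP}, and then de Fernex and Docampo \cite{FD}, proved bijectivity for all surfaces in characteristic zero. Those two proofs are much deeper, as they rest on a curve selection lemma in arc spaces, and they do not concern the numerical conditions. We use none of these results.

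Like \cite{M,PP1}, we start from a criterion of Reguera \cite{R} and Pl\'enat \cite{P}. We recall its usual proof.

\begin{proposition}
If some $f\in\mathfrak m$ satisfies $\ord_{E_i}f<\ord_{E_j}f$, then $\Nb_i\not\subset\Nb_j$.
\end{proposition}

\demo For an arc $\varphi$ through $O$, each coefficient of $f(\varphi(t))$ is a polynomial in the coefficients of $\varphi$. So the condition $\ord_t f(\varphi(t))\ge\ord_{E_j}f$ is closed. It holds on $\mathcal N_j$, hence on $\Nb_j$. It fails for an arc whose lift is transversal to $E_i$ at a general point. \fin

The difficulty is to produce $f$. The earlier proofs prescribe the exceptional part of $\dv(f\circ\pi)$ exactly. Morales does this with a base point freeness theorem \cite[Theorem 1]{M}. Pl\'enat and Popescu-Pampu use the Laufer--Ramanujam vanishing theorem and Riemann--Roch. The shortest version, suggested to them by Lejeune-Jalabert and by a referee (\cite[Remark 4.4]{PP1}, \cite{PP2}), quotes the numerical criterion for relative ampleness, itself a cohomological theorem. We prescribe instead the \emph{strict transform} of $\dv f$, and only up to a bounded error. This is a question about curves, and it has an elementary answer.

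\begin{remark}\rm
These are the standard facts that we use.
\begin{itemize}
\item The matrix $A$ is negative definite, and $\dv(f\circ\pi)\cdot E_k=0$ for $0\ne f\in R$ \cite{Mu}. By adjunction and minimality, $K\cdot E_k\ge0$.
\item By Bertini's theorem and normality, a general hyperplane section $g=0$ of $X$ through $O$ is reduced. Fix such a $g\in\mathfrak m$ and put $B=R/gR$. The normalization $\bar B$ is a finite product of rings $\mathbb C\{t\}$, and $\delta=\dim_{\mathbb C}\bar B/B$ is finite.
\item Let $Y=\sum e_\alpha Y_\alpha$ be an effective Weil divisor on $(X,O)$ with no branch in $g=0$, and let $\gamma_\alpha(t)$ be the normalization of $Y_\alpha$. Put $(Y,g)=\sum e_\alpha\ord_t g(\gamma_\alpha(t))$. If $I_Y=\{h\in R:\dv h\ge Y\}$, the usual length formula for curves \cite[Lemma A.2.7, Example 1.2.3]{F} reads
\begin{equation}\label{len}
(Y,g)=\dim R/(I_Y+gR)=\dim B/I_YB .
\end{equation}
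By normality, $I_{\dv f}=fR$.
\end{itemize}
\end{remark}

\begin{lemma}
For every effective Weil divisor $Y$ with no branch in $g=0$, there is $f\in R$ such that $\dv f=Y+Y'$, where $Y'$ is effective, has no branch in $g=0$, and satisfies $(Y',g)\le\delta$.
\end{lemma}

\demo Let $f$ be a general linear combination of generators of $I=I_Y$. On each branch of $g=0$, the order of $f$ is the least order of an element of $I$, and this is finite. Hence $I\bar B=f\bar B$, so that $fB\subset IB\subset f\bar B$. Put $Y'=\dv f-Y\ge0$. By (\ref{len}),
$$(Y',g)=\dim B/fB-\dim B/IB=\dim IB/fB\le\dim f\bar B/fB=\delta .$$
\fin

Replacing an ideal by a general element in this way is the classical device of reductions \cite{NR}. We have not seen it applied to the present problem.

The theorem is proved in section 2. The rest of the paper is not needed for the proof: sections 3 and 4 apply the method to special graphs, and section 5 gives two examples.

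\section{Gauss cycles, Nash matrices}

\begin{definition}[Morales \cite{M}]
Put $A^{(n)}=A$. For $l=n,\dots,3$ define the symmetric matrix $A^{(l-1)}$ by
$$a^{(l-1)}_{i,k}=a^{(l)}_{i,k}-\frac{a^{(l)}_{i,l}\,a^{(l)}_{l,k}}{a^{(l)}_{l,l}},\qquad 1\le i,k\le l-1 .$$
Let $C(A)^{(l)}_i$ be the sum of the $i$-th row of $A^{(l)}$. Property $(*_l)$ says that $C(A)^{(l)}_i<0$ for all $i\le l$. One calls $A$ a Nash matrix if $(*_2)$ holds for every numbering of the components.
\end{definition}

We perform these row operations on the curves themselves. This is the Gram--Schmidt process. That it produces effective cycles is well known; see for instance the proof of \cite[Lemma 1.8]{GR}.

\begin{lemma}
Let $2\le l\le n$. For each $i\le l$ there is a cycle $E_i^{(l)}$, equal to $E_i$ plus a nonnegative combination of $E_{l+1},\dots,E_n$, such that
$$E_i^{(l)}\cdot E_k=a^{(l)}_{i,k}\ \text{ for }k\le l,\qquad E_i^{(l)}\cdot E_k=0\ \text{ for }k>l .$$
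Moreover $a^{(l)}_{i,i}<0$, and $a^{(l)}_{i,k}\ge0$ for $k\ne i$.
\end{lemma}

\demo Start with $E_i^{(n)}=E_i$, and suppose that the cycles $E_i^{(l)}$ are constructed. Then $a^{(l)}_{i,i}=(E_i^{(l)})^2<0$. For $k\le l$ and $k\neq i$ we have $a^{(l)}_{i,k}\ge0$, because $E_i^{(l)}$ is effective and does not contain $E_k$. If $l\ge3$, put
\begin{equation}\label{step}
E_i^{(l-1)}=E_i^{(l)}+\mu_iE_l^{(l)},\qquad \mu_i=-a^{(l)}_{i,l}/a^{(l)}_{l,l}\ge0\qquad(i<l).
\end{equation}
The product of this cycle with $E_k$ is $a^{(l-1)}_{i,k}$ for $k<l$ and $0$ for $k\ge l$. \fin

In particular $C(A)^{(l)}_i=E_i^{(l)}\cdot E$.

The next statement gathers Theorem 2, Proposition 3 and Corollaries 1 and 2 of \cite{M}. Its first part applies to any pair $(i,j)$, since the numbering is arbitrary.

\begin{theorem}
\begin{enumerate}
\item The following are equivalent, and they imply $\Nb_1\not\subset\Nb_2$:
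\begin{itemize}
\item[(a)] $(NN_{(1,2)})$ holds;
\item[(b)] $C(A)^{(2)}_1<0$;
\item[(c)] some $f\in\mathfrak m$ satisfies $\ord_{E_1}f<\ord_{E_2}f$.
\end{itemize}
\item For $i\ne j$, at least one of $(NN_{(i,j)})$ and $(NN_{(j,i)})$ holds. In particular $\Nb_i\ne\Nb_j$.
\item For $l\ge3$, $(*_l)$ implies $(*_{l-1})$.
\item $(NN)$ holds if and only if $A$ is a Nash matrix, if and only if there is an $l\ge 2$ such that $(*_l)$ holds for every numbering. In that case the Nash map is bijective.
\end{enumerate}
\end{theorem}

\demo 1. Put $G=E_1^{(2)}$, $a=-a^{(2)}_{1,1}>0$ and $c=a^{(2)}_{1,2}$, so that (b) reads $c<a$. The cycle $G$ is effective and does not contain $E_2$. By Lemma 2,
\begin{equation}\label{key}
-G\cdot D=ax_1-cx_2\qquad\text{for every cycle } D=\textstyle\sum x_kE_k .
\end{equation}

(a)$\Rightarrow$(b). A cycle $D$ as in Definition 1 has $D\cdot E_k\le0$ for all $k$, so $G\cdot D\le0$. By (\ref{key}), $cx_2\le ax_1<ax_2$. Hence $c<a$.

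(b)$\Rightarrow$(c). Take a smooth curve germ $T$ transversal to $E_2$, at a smooth point of $E$ not on the strict transform of $g=0$. For an integer $p\ge1$, apply Lemma 1 to $Y=p\,\pi(T)$. We get $f\in\mathfrak m$ with
$$\dv(f\circ\pi)=D+pT+T',$$
where $D=\sum x_kE_k$, $x_k=\ord_{E_k}f$, and $T'$ is the strict transform of $Y'$. Since $g\circ\pi$ vanishes along $E$, we have $E\cdot T'\le(Y',g)\le\delta$. Let $\lambda$ be the largest coefficient of $G$. Intersect $\dv(f\circ\pi)$ with $G$, which does not meet $T$, and then with $E_2$. This gives
$$ax_1-cx_2=G\cdot T'\le\lambda\delta,\qquad\qquad |a_{2,2}|\,x_2\ge p .$$
Therefore
$$a(x_1-x_2)\le\lambda\delta-(a-c)x_2\le\lambda\delta-\frac{a-c}{|a_{2,2}|}\,p ,$$
which is negative for large $p$.

(c)$\Rightarrow$(a). The exceptional part $D$ of $\dv(f\circ\pi)$ has positive coefficients, $x_1<x_2$, and $D\cdot E_k\le0$ for all $k$. As $A$ is invertible, there is an integral cycle $W$ with $-W\cdot E_k\ge2K\cdot E_k$ for all $k$. Then $sD+W$ satisfies Definition 1 for large integers $s$.

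The non-inclusion follows from (c) and Proposition 1.

\smallskip
2. We may take $(i,j)=(1,2)$. The cycle $F=E_1^{(2)}+E_2^{(2)}$ is orthogonal to $E_3,\dots,E_n$, and $E-F$ is a combination of these curves. So
$$C(A)^{(2)}_1+C(A)^{(2)}_2=F\cdot E=F^2<0 ,$$
and one of the two row sums is negative. Exchanging $E_1$ and $E_2$ exchanges these sums, so part 1 applies.

\smallskip
3. Intersecting (\ref{step}) with $E$ gives $C(A)^{(l-1)}_i=C(A)^{(l)}_i+\mu_iC(A)^{(l)}_l$, with $\mu_i\ge0$.

\smallskip
4. The first equivalence is part 1 applied to all numberings, and the second follows from part 3. Under $(NN)$, part 1 excludes every inclusion $\Nb_i\subset\Nb_j$ with $i\ne j$. \fin

The case $l=n$ of part 4 is the result of \cite{PP1} that the Nash map is bijective when $E\cdot E_k<0$ for all $k$.

\begin{remark}\rm
The same proof works for an algebraic germ over any algebraically closed field, with $R$ the completed local ring and formal series in place of convergent ones. Only the choice of $g$ changes. Take a general linear combination of the affine coordinates $z_\alpha$ centred at $O$ and of their products $z_\alpha z_\beta$. This linear system embeds $X\setminus\{O\}$ in a projective space, so Bertini's theorem applies in every characteristic.
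\end{remark}

A single matrix inversion can replace all the eliminations.

\begin{corollary}
Let $(m_{i,j})=-A^{-1}$. Then $(NN_{(i,j)})$ holds if and only if $m_{i,j}<m_{j,j}$.
\end{corollary}

\demo The cycle $Z_j=\sum_k m_{k,j}E_k$ is orthogonal to every $E_k$ with $k\ne j$, and $m_{j,j}=-Z_j^2>0$. For $(i,j)=(1,2)$, formula (\ref{key}) with $D=Z_2$ gives $m_{1,2}/m_{2,2}=c/a$. \fin

This corollary can also be derived from the inequality $m_{i,j}m_{j,k}\le m_{j,j}m_{i,k}$ of Gignac and Ruggiero \cite[Proposition 1.10]{GR}.

\section{Leaves, cut vertices, blocks}

Let $\Gamma$ be the dual graph, in which distinct vertices $E_i,E_k$ are joined when $a_{i,k}>0$. It is connected. For $i\ne j$, let $\Gamma_{i,j}$ be the connected component of $\Gamma\setminus\{E_j\}$ that contains $E_i$. Let $G_{i,j}$ be the cycle $G$ above, for a numbering that begins with $E_i,E_j$. By Theorem 1,
\begin{equation}\label{crit}
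(NN_{(i,j)})\iff G_{i,j}\cdot E<0 .
\end{equation}
Call a vertex $E_k$ \emph{strict} if the row sum $E_k\cdot E$ is negative.

\begin{lemma}
The support of $G_{i,j}$ is $\Gamma_{i,j}$.
\end{lemma}

\demo The cycle $G=G_{i,j}$ is effective, contains $E_i$ but not $E_j$, and is orthogonal to $E_k$ for $k\ne i,j$. Such an $E_k$ cannot meet the support without belonging to it, so the support contains $\Gamma_{i,j}$. The part $G'$ of $G$ outside $\Gamma_{i,j}$ is disjoint from $G-G'$. Hence $G'^2=G'\cdot G=0$, and $G'=0$. \fin

\begin{theorem}
If $(NN)$ holds, every leaf of $\Gamma$ is strict. If $E_k\cdot E\le0$ for all $k$, then $(NN_{(i,j)})$ holds if and only if $\Gamma_{i,j}$ contains a strict vertex.
\end{theorem}

\demo By Lemma 3, $G_{i,j}=E_i$ when $E_i$ is a leaf attached to $E_j$. Both assertions now follow from (\ref{crit}) and Lemma 3. \fin

A \emph{block} of $\Gamma$ is a maximal connected subgraph with no cut vertex of its own. An \emph{end block} is a block containing exactly one cut vertex of $\Gamma$. Its \emph{interior} is the set of its other vertices.

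\begin{corollary}
Assume that $E_k\cdot E\le0$ for all $k$.
\begin{enumerate}
\item If $\Gamma$ has no cut vertex, $(NN)$ holds if and only if at least two vertices are strict.
\item If $\Gamma$ has a cut vertex, $(NN)$ holds if and only if the interior of each end block contains a strict vertex.
\end{enumerate}
In particular, a tree satisfies $(NN)$ if and only if all its leaves are strict.
\end{corollary}

\demo In the first case $\Gamma_{i,j}=\Gamma\setminus\{E_j\}$ for all $i\ne j$. In the second case, the interior of each end block is some $\Gamma_{i,j}$. Conversely, each $\Gamma_{i,j}$ contains such an interior. Indeed, if $E_j$ is a cut vertex, follow the tree of blocks away from $E_j$, on the side of $E_i$. If it is not, note that there are at least two end blocks and that their interiors are disjoint. In both cases we conclude by Theorem 2. \fin

This gives Theorems 3, 4, 5 and Corollary 3 of \cite{M}. It also gives Theorem 6 there, whose condition on generalized cycles should be imposed on end blocks only.

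\section{Stars and arbitrary trees}

We now make no assumption on the row sums. Suppose that $\Gamma$ is a tree. For adjacent $E_i,E_j$, define a branched continued fraction recursively from the leaves:
$$q_{i,j}=a_{i,i}-\sum_k\frac{a_{i,k}^2}{q_{k,i}},$$
where $E_k$ runs over the neighbours of $E_i$ other than $E_j$.

\begin{theorem}
If $\Gamma$ is a tree, $(NN)$ holds if and only if $q_{i,j}+a_{i,j}<0$ for every ordered pair of adjacent vertices.
\end{theorem}

\demo Let $E_i,E_j$ be adjacent. Eliminate the other vertices in order of decreasing distance from this edge. Each is a leaf when its turn comes, so only the diagonal entry of its neighbour changes. The row of $E_i$ in $A^{(2)}$ is thus $(q_{i,j},a_{i,j})$, and the stated inequality is equivalent to $(NN_{(i,j)})$.

It remains to see that adjacent pairs suffice. Put $r_{i,j}=m_{i,j}/m_{j,j}$. By the proof of Corollary 1, this is the ratio $c/a\ge0$ of the pair $(i,j)$. If $E_k$ lies strictly between $E_i$ and $E_j$, then $G_{i,k}$ does not contain $E_j$, so $G_{i,k}\cdot Z_j=0$. By (\ref{key}) this means $m_{i,j}=r_{i,k}m_{k,j}$, that is, $r_{i,j}=r_{i,k}r_{k,j}$. So if $r_{i,j}<1$ for adjacent pairs, the same holds for all pairs. \fin

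For a star with centre $E_n$ and leaves $E_1,\dots,E_{n-1}$, the conditions are
$$a_{i,i}+a_{i,n}<0,\qquad a_{n,n}+a_{i,n}-\sum_{k\ne i,n}\frac{a_{k,n}^2}{a_{k,k}}<0\qquad(i<n).$$
They are the first and third conditions of \cite[Theorem 7]{M}. The second condition there is therefore redundant.

\section{Examples}

\begin{example}\rm
The bound in Lemma 1 is attained. Let $X$ be the cone over the rational normal curve of degree $d\ge2$. A general hyperplane section consists of $d$ independent lines, so $\delta=d-1$. Since $E$ is irreducible and $E^2=-d$, the strict transform of a principal divisor has intersection number with $E$ divisible by $d$. If $Y$ is a general line of the cone and $Y+Y'$ is principal with $Y'\ge0$, it follows that $(Y',g)\ge d-1$.
\end{example}

\begin{example}\rm
For the singularity $D_4$, with central curve $E_1$,
$$-A^{-1}=\frac12\begin{pmatrix}4&2&2&2\\2&2&1&1\\2&1&2&1\\2&1&1&2\end{pmatrix}.$$
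By Corollary 1, the only conditions that fail are $(NN_{(1,j)})$ for $j=2,3,4$, in agreement with the table in \cite{M}. By Theorem 1, no function satisfies the hypothesis of Proposition 1 for these three pairs.
\end{example}

\end{document}
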